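\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\V{\mathcal V}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\N{\mathcal N}
\def\Ex{\mathbb E}
\def\Tr{\operatorname{Tr}}
\def\is{\inf\operatorname{spec}}
\def\la{\langle}
\def\ra{\rangle}

\title{The Quantum Correction to the Ground State Energy of the Magnetopolaron for Magnetic Fields of Arbitrary Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We compare the ground state energy of the Fr\"ohlich polaron in a constant magnetic field $B$ with that of the magnetic Pekar model. For coupling constants $\alpha\ge\alpha_0>0$, the two energies differ by at most a constant, uniformly in $\alpha$ and $B$. We compute the limit of the difference both as $\alpha\to\infty$ with $B/\alpha^2$ fixed and as $B/\alpha^2\to\infty$. The second regime includes fixed coupling, where the previous bound on the difference was $O((\ln B)^{3/2})$. The limit there is the zero-point correction of the one-dimensional polaron plus an explicit series coming from the lowest Landau level. As a consequence, we determine all divergent terms of the strong-field expansion. No uniqueness or nondegeneracy of Pekar minimizers is assumed.
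\end{abstract}

\noindent{\it Keywords:} The magnetopolaron; Fr\"ohlich Hamiltonian; Strong magnetic fields; Quantum corrections; Energy expansions

\section{Introduction}

This paper concerns the ground state energy of the Fr\"ohlich magnetopolaron
\begin{equation}\label{H}
H_{\alpha,B}=-(\nabla+iA)^2+\N+\frac{\sqrt\alpha}{2\pi}\int_{\R^3}\big(e^{ik\cdot x}a_k+e^{-ik\cdot x}a_k^*\big)\frac{dk}{|k|},\qquad A(x)=\frac B2(-x_2,x_1,0).
\end{equation}
Here $\alpha>0$ is the coupling constant and $B\ge0$ is the field strength. The operators $a_k$, $a_k^*$ and $\N=\int a_k^*a_k\,dk$ act on the bosonic Fock space $\mathscr F$ over $L^2(\R^3)$. The Hamiltonian is defined on $L^2(\R^3)\otimes\mathscr F$ by its quadratic form, and we set $E(\alpha,B)=\is H_{\alpha,B}$.

Treating the phonons classically leads to the magnetic Pekar energy
\begin{equation}\label{EP}
E^P(\alpha,B)=\inf_{u\in H^1_A,\ \|u\|_2=1}\Big\{\int_{\R^3}|(\nabla+iA)u|^2dx-\frac\alpha2\iint\frac{|u(x)|^2|u(x')|^2}{|x-x'|}dxdx'\Big\},
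\end{equation}
where $H^1_A=\{u\in L^2:(\nabla+iA)u\in L^2\}$. Scaling and coherent states give
\begin{equation}\label{easy}
E(\alpha,B)\le E^P(\alpha,B)=\alpha^2E^P(1,b),\qquad b:=B/\alpha^2 .
\end{equation}
The Euler--Lagrange equation of \eqref{EP} is the stationary magnetopolaron equation. For $b=0$, Lieb \cite{Li} proved that the minimizer exists and is unique up to symmetries. Existence for all $b$ is due to Griesemer, Hantsch and Wellig \cite{GHW}. Guo, Wu and Yao \cite{GWY} recently obtained uniqueness, nondegeneracy and an energy expansion for fixed-frequency ground states in weak fields. Wu and Zhang \cite{WZ} studied the symmetry and the strong-field behavior of minimizers.

The relevance of these results to \eqref{H} depends on the size of $E^P-E$. For $B=0$ and $\alpha\to\infty$, this difference is $o(\alpha^2)$ by \cite{DV} and $O(\alpha^{9/5})$ by \cite{LT}. Brooks and Seiringer \cite{BS} proved that it converges to a constant determined by the Hessian of the Pekar functional; see \cite{FS,FeS} for confined models and \cite{MMS} for the upper bound on $E$. These lower bounds use the uniqueness and nondegeneracy of the minimizer.

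With a magnetic field, only the leading order appears to be known. Griesemer and Wellig \cite{GW} treated $\alpha\to\infty$ at fixed $b$. For fixed $\alpha$ and $B\to\infty$, Frank and Geisinger \cite{FG} confirmed a prediction of Kochetov, Leschke and Smondyrev \cite{KLS} by proving
\begin{equation}\label{FG}
\begin{aligned}
E(\alpha,B)&=B-\tfrac{\alpha^2}{48}(\ln B)^2+O\big((\ln B)^{3/2}\big),\\
E^P(\alpha,B)&=B-\tfrac{\alpha^2}{48}(\ln B)^2+\tfrac{\alpha^2}{12}\ln B\,\ln\ln B+O(\ln B).
\end{aligned}
\end{equation}
This leaves open whether the term $\ln B\ln\ln B$ is present in the quantum model. Our aim is to bound $E^P-E$ uniformly over all field strengths, and to find its limit in both regimes.

\subsection{Main results}

The first theorem says that the Pekar energy is correct up to a bounded number of phonon energies, however strong the field is.

\begin{Theorem}\label{T1}
For every $\alpha_0>0$ there is a constant $C(\alpha_0)$ such that
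\[
0\le E^P(\alpha,B)-E(\alpha,B)\le C(\alpha_0)\quad\text{for all }\alpha\ge\alpha_0\text{ and all }B\ge0 .
\]
\end{Theorem}

To describe the limit of this difference, define for a nonnegative trace class operator $K$
\[
\Gamma(K)=\tfrac12\Tr\big(1-\sqrt{(1-K)_+}\big).
\]
If $u$ minimizes $E^P(1,b)$, let $h_u$ be the operator $-(\nabla+iA)^2-|x|^{-1}*|u|^2$, with $B=b$, minus the bottom of its spectrum. We shall see that $0$ is a simple isolated eigenvalue of $h_u$ with eigenfunction $u$. Writing $(\cdot)^{-1}_\perp$ for the inverse on the orthogonal complement of the kernel, set
\[
K_u=8\pi(-\Delta)^{-1/2}\operatorname{Re}\big[\bar u\,(h_u)^{-1}_\perp u\big](-\Delta)^{-1/2}\quad\text{on }L^2(\R^3,\R).
\]
Thus $1-K_u$ is the Hessian of the Pekar energy with respect to the phonon field. For strong fields we also need
\[
K_\parallel=4\operatorname{sech}s\,\big(-\partial_s^2+1-2\operatorname{sech}^2s\big)^{-1}_\perp\operatorname{sech}s\quad\text{on }L^2(\R,\R),
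\]
and
\begin{equation}\label{kappa}
\kappa_m=\Big(m2^m\sum_{j=1}^m\frac{1-2^{-j}}{j}\Big)^{-1},\qquad
\Gamma_\infty=\Gamma(K_\parallel)+\sum_{m=1}^\infty\big(1-\sqrt{1-\kappa_m}\big).
\end{equation}

\begin{Theorem}\label{T2}
\begin{enumerate}
\item For every fixed $b\ge0$,
\[
E(\alpha,\alpha^2b)=\alpha^2E^P(1,b)-\max_u\Gamma(K_u)+o(1)\quad\text{as }\alpha\to\infty,
\]
where $u$ runs over the minimizers of $E^P(1,b)$.
\item For every $\alpha_0>0$, uniformly in $\alpha\ge\alpha_0$,
\[
E(\alpha,B)=E^P(\alpha,B)-\Gamma_\infty+o(1)\quad\text{as }B/\alpha^2\to\infty .
\]
In particular, this holds for each fixed $\alpha>0$ as $B\to\infty$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The case $b=0$ of Theorem \ref{T2}(1) is due to \cite{BS,MMS}, where a rate is also given. We do not obtain a rate. In \eqref{kappa}, the term $\Gamma(K_\parallel)$ is the zero-point correction of the one-dimensional polaron of Gross \cite{Gr}, to which \eqref{H} is reduced in \cite{KLS,FG}. The series is invisible in that reduction. It has $\kappa_1=1$, $\kappa_2=\frac17$, $\kappa_3=\frac1{28},\dots$, and its sum is about $1.10$. Its first term comes from the two transverse translations, and the others come from deformations of the polaron within the lowest Landau level.
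\end{Remark}

The hardest case is that of fixed $\alpha$. The binding energy is then of order $(\ln B)^2$, but the gap above the electronic ground state is only of order $\ln B$. The vacuum fluctuations of the potential are as large as this gap. The lower bound is proved in three steps.

In the first step, we find an explicit operator $Y$ that describes both energy scales of the Pekar functional, uniformly in $b$. In the second step, a Gaussian transport inequality splits the phonon field of a low-energy state into a classical part and a vacuum part. The vacuum part is measured in a norm built from $Y$, and no ultraviolet cutoff has to be estimated. A covering argument then confines the field to one small convex set. In the last step, we freeze the finitely many soft modes and minimize over the remaining ones within that set. This replaces the nondegeneracy of the minimizer.

Localizing the field and then comparing with a harmonic oscillator is the strategy of \cite{FS,FeS,BS}. Our use of transport and Gaussian width is in the spirit of Eldan's mean-field bounds \cite{El}, and the treatment of degenerate minima is in the spirit of Melin's inequality \cite{Me}.

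Finally, we sharpen both lines of \eqref{FG}. Let $\gamma$ be Euler's constant and
\[
c_0=3-\gamma+2\zeta'(2)/\zeta(2)-2\ln(4\pi).
\]

\begin{Theorem}\label{T3}
Let $\ell=\ln(B/\alpha^2)$. As $\ell\to\infty$, uniformly in $\alpha\ge\alpha_0$,
\[
E(\alpha,B)=B-\frac{\alpha^2}{48}\Big[\ell^2-4\ell\ln\ell-2c_0\ell+4(\ln\ell)^2+(8+4c_0)\ln\ell+O(1)\Big],
\]
and the same formula holds for $E^P(\alpha,B)$.
\end{Theorem}

Section \ref{S2} introduces the scaling and proves the uniform coercivity estimates. Section \ref{S3} studies the Hessian at almost minimizers and computes its strong-field limit. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, and Theorem \ref{T3} in Section \ref{S5}.

\section{Uniform Coercivity of the Pekar Functional}\label{S2}

We first rescale the model, and then establish in Proposition \ref{P2} the estimates on which the rest of the paper is based. From now on $\alpha\ge\alpha_0$. The constants $c,C>0$ may depend on $\alpha_0$. When we argue along a sequence of parameters, they may also depend on the sequence, but not on its index, which we omit. Electron wave functions called $\psi$ are normalized, and $\la O\ra_\psi=\la\psi,O\psi\ra$. We write $\hat n(\xi)=\int e^{-i\xi z}n(z)dz$.

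Define $L\ge1$, $\beta$ and $\hbar$ by
\begin{equation}\label{par}
L^2e^L=\max\{b,e\},\quad\beta=\min\{b/e,1\},\quad\hbar=(\alpha L)^{-2},\qquad\text{so that }L\le C\hbar^{-1/2}.
\end{equation}
Write the electron position as $(\alpha L)^{-1}(e^{-L/2}y,z)$, and let $x=(y,z)\in\R^2\times\R$ from now on. Set
\[
T_\perp=\big(-i\nabla_y+\tfrac\beta2(-y_2,y_1)\big)^2-\beta\ge0,\qquad T=e^LT_\perp-\partial_z^2,\qquad R=(1+T_\perp-\partial_z^2)^{-1}.
\]
We identify a phonon field with the potential it creates. Let $\V$ be the real space $\dot H^1(\R^3)$ with inner product $(\cdot,\cdot)$ and norm
\[
|V|^2=\frac L{4\pi}\big(\|\nabla_yV\|_2^2+e^{-L}\|\partial_zV\|_2^2\big).
\]
For elements of $\V$, the symbol $|V|$ always denotes this norm. Fix an orthonormal basis $\{V_j\}\subset C_c^\infty(\R^3)$. With $\Lambda(x)=(e^{-L}|y|^2+z^2)^{-1/2}$, we have $\sum_jV_j(x)V_j(x')=L^{-1}\Lambda(x-x')$ and
\[
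L^{-1}\Lambda(x)=\int_{\R^2\times\R}e^{i(k\cdot y+\xi z)}d\mu,\qquad d\mu=\frac{dk\,d\xi}{2\pi^2L(|k|^2+e^{-L}\xi^2)}.
\]
Hence a sum that is quadratic in $V_j$ can be computed by inserting plane waves and integrating against $\mu$. The operator $\hbar(H_{\alpha,B}-B)$ is unitarily equivalent to
\[
\mathbb H=T+\hbar\N-\sqrt{\hbar/2}\,\sum_jV_j(x)(a_j+a_j^*).
\]

Let $\sigma(\psi)=L^{-1}\Lambda*|\psi|^2$, so that $(V,\sigma(\psi))=\la V\ra_\psi$. The Pekar functional becomes $\E(\psi)=\la T\ra_\psi-\frac12|\sigma(\psi)|^2$, with infimum $E_*=\hbar(E^P-B)$. For $U\in\V$, put
\[
\lambda(U)=\is(T-U),\qquad\F(U)=\lambda(U)+\tfrac12|U|^2,
\]
and define the excess energy
\begin{equation}\label{X}
X(U,\psi)=\la T-U\ra_\psi+\tfrac12|U|^2-E_*=\E(\psi)-E_*+\tfrac12|U-\sigma(\psi)|^2\ge0 .
\end{equation}
We use two results of \cite[Section 2]{GHW}. First, $E^P(1,b)-b\le E^P(1,0)<0$, that is, $E_*\le-cL^{-2}$. Second, for fixed $b$, every minimizing sequence has a subsequence that converges in $H^1_A$ to a minimizer after magnetic translations.

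For $V\in\V$, let $V^\parallel(z)$ be the value at $(0,z)$ of the part of $V$ with transverse frequencies $|k|<1$. Set
\[
V^\circ=V-V^\parallel,\qquad w(y)=\min\{L,\ln(e+|y|)\}\ge1 .
\]
Integrating $\mu$ over $|k|<1$ gives $\nu(\xi)d\xi/2\pi$, where
\begin{equation}\label{nu}
\nu(\xi)=L^{-1}\ln(1+e^L\xi^{-2})\le1+\ln(1+\xi^{-2}),\qquad L|\nu(\xi)-1|\le1+2\big|\ln|\xi|\big| .
\end{equation}

\begin{Lemma}\label{L21}
We have
\[
\sum_jV_j^\parallel(1-\partial_z^2)^{-3/4}V_j^\parallel\le C,\qquad\sum_jV_j^\circ R^{3/4}V_j^\circ\le\frac{Cw}L,\qquad\sum_jV_jR^{3/4}V_j\le C .
\]
\end{Lemma}

\noindent{\bf Proof.}
The first sum is the Fourier multiplier $p\mapsto\int\nu(\xi)(1+(p+\xi)^2)^{-3/4}d\xi/2\pi$, which is bounded by \eqref{nu}.

In the second sum, the waves with $|k|<1$ are $(e^{ik\cdot y}-1)e^{i\xi z}$. For them we use $R^{3/4}\le(1-\partial_z^2)^{-3/4}$ and
\[
\int_{|k|<1}\frac{|e^{ik\cdot y}-1|^2dk}{|k|^2+e^{-L}\xi^2}\le C\min\{\ln(e+|y|),L\nu(\xi)\}\le Cw(y)\big(1+\ln(1+\xi^{-2})\big),
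\]
and integrate over $\xi$ as before. For $|k|>1$, we drop $e^{-L}\xi^2$ and integrate over $\xi$ first. The result is at most
\[
\frac CL\int_{\R^2}e^{-ik\cdot y}(1+\beta+T_\perp)^{-1/4}e^{ik\cdot y}\frac{dk}{1+|k|^2}.
\]
The Fourier transform of $(1+|k|^2)^{-1}$ is positive. By the diamagnetic inequality, the kernel of this integral is therefore dominated by the kernel for $\beta=0$. The latter belongs to the bounded multiplier $\int(1+|p+k|^2)^{-1/4}(1+|k|^2)^{-1}dk$. The third bound follows from the first two.\qed

\vspace{5pt}

Lemma \ref{L21} gives $|\sigma(\psi)|^2=\sum_j\la V_j\ra_\psi^2\le C\la1+T\ra_\psi^{3/4}$. As in \cite{FSc}, the inequality $\sum_ja_j^*(\N+1)^{-1}a_j\le1$ also gives $|\sum_j\la\Psi,V_ja_j\Psi\ra|\le C\|(\N+1)^{1/2}\Psi\|\,\|R^{-3/8}\Psi\|$. Thus the interaction is infinitesimally form bounded by $T+\hbar\N$, uniformly in the parameters, and
\begin{equation}\label{apriori}
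\E(\psi)\ge\tfrac12\la T\ra_\psi-C,\qquad\mathbb H\ge\tfrac12(T+\hbar\N)-C .
\end{equation}

\subsection{The comparison operator}

The longitudinal profile is described by
\[
\phi=\frac{\operatorname{sech}(z/4)}{\sqrt8},\qquad n_0=\phi^2,\qquad m_0=\tfrac12\tanh\frac z4,\qquad\int_\R n_0^2=\frac1{12},
\]
\[
h_\parallel=(\partial_z+\tfrac12m_0)^*(\partial_z+\tfrac12m_0)=-\partial_z^2-n_0+\tfrac1{16}.
\]
Let $P$ be the projection onto $\phi$ in the variable $z$, and let $Q=1-P$. The P\"oschl--Teller operator $h_\parallel$ satisfies $h_\parallel\ge Q/16$. Given $\psi$, we write
\[
\rho=|\psi|^2,\qquad n(z)=\int\rho\,dy,\qquad m(z)=\int_{-\infty}^zn-\frac12 .
\]

\begin{Lemma}\label{L22}
If $m(0)=0$, then $\delta(\psi):=\|\partial_z\psi\|^2-\frac12\|n\|_2^2+\frac1{48}\ge c\la h_\parallel\ra_\psi$.
\end{Lemma}

\noindent{\bf Proof.}
Since $\int m^2n=\frac1{12}$, integration by parts gives $\delta(\psi)=\|(\partial_z+\frac m2)\psi\|^2$. Hence $\|n'+mn\|_1\le2\sqrt\delta$, and so $|m'+\frac12m^2-\frac18|\le2\sqrt\delta$. As $m_0'+\frac12m_0^2=\frac18$, the function $d=m-m_0$ satisfies
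\[
|d'+\tfrac12(m+m_0)d|\le2\sqrt\delta,\qquad d(0)=0.
\]
The coefficient $m+m_0$ has the sign of $z$ and modulus at least $|m_0|$. Therefore $\|d\|_\infty\le C\sqrt\delta$, which gives $\|(\partial_z+\frac{m_0}2)\psi\|\le C\sqrt\delta$.\qed

\vspace{5pt}

Next we split the Coulomb kernel. Let $j_k(z)=\frac12|k|e^{L/2}\exp(-|k|e^{L/2}|z|)$, which is a probability density in $z$. Integrating over $\xi$ gives $\Lambda=\Lambda^\parallel-\Lambda^-+\Lambda^+$, where
\begin{equation}\label{split}
\Lambda^\parallel=\int_{|k|<1}\frac{j_k\,dk}{\pi|k|^2},\quad
\Lambda^-=\int_{|k|<1}(1-\cos k\cdot y)\frac{j_k\,dk}{\pi|k|^2},\quad
\Lambda^+=\int_{|k|>1}\cos(k\cdot y)\frac{j_k\,dk}{\pi|k|^2}.
\end{equation}
Here $\widehat{\Lambda^\parallel}=L\nu$, $0\le\Lambda^-\le2\Lambda^\parallel$, and $\Lambda^+$ has its Fourier multiplier in $[0,4\pi]$. Let $D$ and $D^\pm$ be the bilinear forms with kernels $\Lambda$ and $\Lambda^\pm$, and write $D^\pm(\rho)=D^\pm(\rho,\rho)$. Then
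\begin{equation}\label{id}
\E(\psi)+\tfrac1{48}=e^L\la T_\perp\ra_\psi+\delta(\psi)+\frac1{2L}\big[D^-(\rho)-D^+(\rho)-J(n)\big],
\end{equation}
where $J(n)=\int\ln(e^{-L}+\xi^{-2})|\hat n|^2d\xi/2\pi$.

Suppose that $\la T\ra_\psi\le C$. Then $\rho$ is bounded in $L^2$ and $n$ is bounded in $L^1\cap H^1$. Thus $D^+(\rho)$ and $J(n)$ are bounded, and $\|\Lambda^\parallel*n\|_\infty\le CL$.

Let $\Theta(y,z)=(\Lambda^-(y,\cdot)*n_0)(z)$. We have $j_k*n_0\le C\min\{1,|k|e^{L/2}\}$. We also have $j_k*n_0\ge c$ on $[-1,1]$ if $|k|\ge e^{-L/2}$, and the angular mean of $1-\cos k\cdot y$ is at least $c$ if $|k||y|\ge1$. It follows that
\begin{equation}\label{Theta}
(cw(y)-C)1_{|z|\le1}\le\Theta(y,z)\le Cw(y).
\end{equation}
Write $P\psi=\chi\otimes\phi$ and use $|P\psi|^2\le2\rho+2|Q\psi|^2$. For $\la T\ra_\psi\le C$ and $\Omega,\Omega'\subset\R^2$, the bounds above yield
\begin{equation}\label{tail}
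\int_\Omega\int_{\Omega'}|\chi(y)|^2|\chi(y')|^2\big(cw(y-y')-C\big)dy'dy\le4D^-(1_\Omega\rho,1_{\Omega'}\rho)+CL\|Q\psi\|^2 .
\end{equation}
When $\beta=1$, let
\[
\chi_0=(2\pi)^{-1/2}e^{-|y|^2/4},\qquad u_0=\chi_0\otimes\phi,\qquad\rho_0=u_0^2 .
\]
Applying \eqref{id} to a minimizer and to $u_0$, we obtain
\begin{equation}\label{E*}
E_*=-\tfrac1{48}+O(1/L).
\end{equation}
This is trivial when $\beta<1$, since then $L=1$.

We now define the comparison operator $Y$ and a reference field $U_0\in\V$ by
\[
Y=e^LT_\perp+h_\parallel+\frac wL,\qquad(V,U_0)=\int_\R V^\parallel n_0\,dz\quad(V\in\V).
\]
Their translates by $a\in\R^3$ are denoted by $Y_a$ and $U_a$. Every statement about $Y$ and $U_0$ holds for $Y_a$ and $U_a$, by magnetic translation invariance. Note that $L^{-1}\le Y\le T+2$ and $1+T\le CLY$.

\begin{Proposition}\label{P2}
\begin{enumerate}
\item With $\widetilde V=V-(V,U_0)$, the sum $\sum_j\widetilde V_jY^{-1}\widetilde V_j$ is bounded by $CL$ and by $CLY$.
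\item For all $\psi$, we have $c\la Y\ra_\psi\le X(U_0,\psi)+L^{-1}\le C\la Y\ra_\psi$.
\item For every $\psi$ there is $a\in\R^3$ with $m(a_3)=0$ and $\la Y_a\ra_\psi\le C(\E(\psi)-E_*+L^{-1})$.
\end{enumerate}
\end{Proposition}

\noindent{\bf Proof.}
(1) Let $S=\sqrt LP+Q$. Considering the ranges of $P$ and $Q$ separately, we find
\begin{equation}\label{SYS}
Y\ge L^{-1}+T_\perp+h_\parallel\ge cS^{-1}(1+T_\perp+h_\parallel)S^{-1}.
\end{equation}
Hence $Y^{-1}\le C(LP+R)$ and $Y^{-1}\le CLR$. Split $\widetilde V=(V^\parallel-\la V^\parallel\ra_\phi)+V^\circ$. By Lemma \ref{L21}, the second part contributes at most $Cw$. For the first part, note that $P(V^\parallel-\la V^\parallel\ra_\phi)=PV^\parallel Q$, $P\le C(1-\partial_z^2)^{-3/4}$ and $|U_0|\le C$. It therefore contributes at most $C(LQ+1)$. Finally, $w+LQ$ is bounded by $2L$ and by $CLY$.

(2) We have $LU_0=\Lambda^\parallel*n_0-\Theta$. By \eqref{nu}, $U_0=n_0-\Theta/L+O(1/L)$ uniformly, and $|U_0|^2=\frac1{12}+O(1/L)$. With \eqref{E*}, this gives
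\[
X(U_0,\psi)=\la e^LT_\perp+h_\parallel+\Theta/L\ra_\psi+O(1/L).
\]
Now use \eqref{Theta}, $X\ge0$, $w\le L$ and $1\le C(1_{|z|\le1}+h_\parallel)$.

(3) Let $s=\E(\psi)-E_*+L^{-1}$, and translate so that $m(0)=0$. By \eqref{apriori}, only small $s$ needs a proof. In that case \eqref{id}, \eqref{E*} and Lemma \ref{L22} give
\[
e^L\la T_\perp\ra_\psi+\la h_\parallel\ra_\psi+L^{-1}D^-(\rho)\le Cs .
\]
In particular $\|\chi\|^2\ge\frac12$. By \eqref{tail} with $\Omega=\Omega'=\R^2$, some $y'$ satisfies $\int|\chi|^2w(\cdot-y')\le CLs$. Since $L\|Q\psi\|^2\le CLs$, we can take $a=(y',0)$.\qed

\vspace{5pt}

We record two consequences. By \eqref{X} and part (2), for all $U$, $\psi$ and $a$,
\begin{equation}\label{three}
\begin{gathered}
\la Y_a\ra_\psi\le C\big(X(U,\psi)+|U-U_a|^2+L^{-1}\big),\\
X(U,\psi)\le C\big(\la Y_a\ra_\psi+|U-U_a|^2\big),\qquad|U-U_a|^2\le C\big(X(U,\psi)+\la Y_a\ra_\psi\big).
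\end{gathered}
\end{equation}
Next, let $\|\eta\|_Y^2=L\la\eta,Y\eta\ra\ge\|\eta\|^2$. Part (1) implies
\begin{equation}\label{form}
\pm\widetilde V\le C\sqrt L\,|V|\,Y,
\end{equation}
as well as $\sum_j\|Y^{-1/2}\widetilde V_j\eta\|^2\le C\|\eta\|_Y^2$ and $\sum_j|\la\eta',\widetilde V_j\eta\ra|^2\le CL^{-1}\|\eta'\|_Y^2\|\eta\|_Y^2$. Define
\[
V^\psi=V-\la V\ra_\psi=\widetilde V-\la\widetilde V\ra_\psi,\qquad\mathcal J_\psi V=Y^{-1/2}V^\psi\psi .
\]
Since $Y^{-1}\le L$, we obtain the following Hilbert--Schmidt bounds whenever $\|\psi\|_Y$ and $\|\psi'\|_Y$ are bounded:
\begin{equation}\label{HS}
\|\mathcal J_\psi\|_{HS}\le C,\qquad\|\mathcal J_\psi-\mathcal J_{\psi'}\|_{HS}+\sqrt L\,|\sigma(\psi)-\sigma(\psi')|\le C\|\psi-\psi'\|_Y .
\end{equation}

\section{The Hessian at Almost Minimizers}\label{S3}

In this section $b$ runs through a sequence. We call a corresponding sequence of fields $U\in\V$ \emph{almost minimizing} if $\F(U)=E_*+o(1/L)$. Our goal is the following description of such fields.

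\begin{Proposition}\label{P3}
Let $U$ be almost minimizing, and set $h=T-U-\lambda(U)$. After passing to a subsequence and translating, $\ker h$ is spanned by a normalized function $u$ with $\|u\|_Y\le C$, and
\begin{equation}\label{M}
cY\le M:=h+L^{-1}|u\ra\la u|\le CY .
\end{equation}
The operator $K_U$ on $\V$ defined by $(V,K_UV)=2\la V^uu,M^{-1}V^uu\ra$ satisfies $\Tr K_U\le C$. Moreover, the ordered eigenvalues of $K_U$ converge in $\ell^1$
\begin{enumerate}
\item to those of $K_{u_*}$ for some minimizer $u_*$, if $b$ is fixed;
\item to those of $K_\parallel$ together with $\kappa_1,\kappa_1,\kappa_2,\kappa_2,\dots$, if $b\to\infty$.
\end{enumerate}
\end{Proposition}

Recall that the $\ell^1$ distance of the ordered eigenvalues is at most the trace distance of the operators. The functional $\Gamma$ is increasing in each eigenvalue, is uniformly continuous on bounded subsets of $\ell^1$, and satisfies $\Gamma(K)\le\frac12\Tr K$.

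We begin with a reduction. Choose $\psi$ with $X(U,\psi)=o(1/L)$. By Proposition \ref{P2}(3), we may translate so that $m(0)=0$ and $\|\psi\|_Y\le C$. Then \eqref{three} gives $|U-U_0|^2\le C/L$ and
\begin{equation}\label{hY}
cY\le h+L^{-1}\le CY .
\end{equation}
For \eqref{M} and the statements preceding it, it is therefore enough to prove
\begin{equation}\label{gap}
\text{the second min-max value of $h$ is at least }c/L .
\end{equation}
The trace bound then follows from \eqref{HS}. We may assume that $L$ is bounded or tends to infinity.

\vspace{5pt}

\noindent{\bf Proof of Proposition \ref{P3} for bounded $L$.}
Suppose that \eqref{gap} fails. Then there are orthonormal $\psi_1,\psi_2$ such that $X(U,\cdot)\to0$ uniformly on the unit sphere of their span. By \eqref{X} and polarization, $|\psi_1|^2-|\psi_2|^2$ and $\bar\psi_1\psi_2$ tend to zero in $\dot H^{-1}$. By \eqref{apriori} and the diamagnetic and Sobolev inequalities, their gradients are bounded in $L^{3/2}$. They are thus bounded in $\dot H^{1/2}$, and tend to zero in $L^2$. Since
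\[
(|\psi_1|^2+|\psi_2|^2)^2=(|\psi_1|^2-|\psi_2|^2)^2+4|\psi_1\psi_2|^2,
\]
we get $\|\psi_1\|_4\to0$. The Hardy--Littlewood--Sobolev inequality gives $\sigma(\psi_1)\to0$, which contradicts $E_*\le-cL^{-2}$.

Now let $b$ be fixed. Since $X(U,u)\to0$, the functions $u$ form a minimizing sequence. By \cite{GHW}, we may assume that $u\to u_*$ in $H^1_A$, and hence $U\to\sigma(u_*)$. The constant sequence $\sigma(u_*)$ is also almost minimizing. By \eqref{form} and \eqref{HS}, $K_U\to K_{\sigma(u_*)}$ in trace norm. Undoing the scaling identifies the limit with $K_{u_*}$.\qed

\subsection{The limit $b\to\infty$}

Throughout this subsection $L\to\infty$, so $\beta=1$. The lowest Landau level $\mathscr L=\ker T_\perp\subset L^2(\R^2)$ has the orthonormal basis $\chi_m=(2^mm!)^{-1/2}(y_1-iy_2)^m\chi_0$, $m\ge0$. We denote its projection by $\Pi$. The next lemma is the familiar decomposition into Haldane's pseudopotentials \cite{Ha}.

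\begin{Lemma}\label{L31}
Let $F(y)=\ln|y|^2$ or $F(y)=-e^{-t|y|^2}$ with $t>0$. Among normalized $\chi\in\mathscr L$, the integral $\iint|\chi(y)|^2F(y-y')|\chi(y')|^2dydy'$ is minimized exactly by the magnetic translates of $\chi_0$, up to a phase.
\end{Lemma}

\noindent{\bf Proof.}
Expand $\chi(y)\chi(y')=\sum_mf_m(\frac{y+y'}{\sqrt2})\chi_m(\frac{y-y'}{\sqrt2})$. The integral equals $\sum_m\|f_m\|^2\int F(\sqrt2y)|\chi_m|^2dy$. The last factor increases strictly with $m$, because $|y|^2/2$ has a gamma law of shape $m+1$ under $|\chi_m|^2$. So the minimum is attained exactly when $f_m=0$ for all $m\ge1$. Write $\chi=f(y_1-iy_2)\chi_0$ with $f$ entire. The condition says that $f(s)f(s')$ depends only on $s+s'$, so $f$ is an exponential.\qed

\begin{Lemma}\label{L32}
For the functions $\psi$ chosen above, $\|\psi-u_0\|_Y\to0$ along a subsequence, after a fixed magnetic translation and phase shift.
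\end{Lemma}

\noindent{\bf Proof.}
A sequence with bounded $\|\cdot\|_Y$ is bounded in $H^1_A$ and tight, and its components in the ranges of $Q$ and $1-\Pi$ tend to zero. Hence, along a subsequence, $\psi\to\chi_\infty\otimes\phi$ in $L^2\cap L^4$. Here $\chi_\infty\in\mathscr L$ and $\int\ln(e+|y|)|\chi_\infty|^2<\infty$. Put $\rho_\infty=|\chi_\infty|^2n_0$.

Define $D_\infty^\pm$ by replacing $j_k$ with the Dirac mass in \eqref{split}. The kernel of $D^-_\infty-D^+_\infty$ is $\ln|y|^2+\mathrm{const}$ times the Dirac mass in $z$. By dominated convergence, $J(n)-J(n_0)\to0$, $D^+(\rho)\to D^+_\infty(\rho_\infty)$, $D^\pm(\rho_0)\to D_\infty^\pm(\rho_0)$, and
\begin{equation}\label{trunc}
D^-(1_{|y|\le r}\rho)\to D^-_\infty(1_{|y|\le r}\rho_\infty)\quad\text{for each }r .
\end{equation}
As $\Lambda^-\ge0$, it follows that $\liminf D^-(\rho)\ge D^-_\infty(\rho_\infty)$. Insert \eqref{id} into $\E(\psi)\le\E(u_0)+o(1/L)$. With Lemma \ref{L22}, this gives
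\[
\begin{aligned}
2Le^L\la T_\perp\ra_\psi&+cL\la h_\parallel\ra_\psi+\big[D^-(\rho)-D^-_\infty(\rho_\infty)\big]\\
&+\big[(D^-_\infty-D^+_\infty)(\rho_\infty)-(D^-_\infty-D^+_\infty)(\rho_0)\big]\le o(1).
\end{aligned}
\]
The last bracket is nonnegative by Lemma \ref{L31}. Hence all four terms tend to zero, and we may assume that $\chi_\infty=\chi_0$.

It remains to show that $\int w|\psi-u_0|^2\to0$. By \eqref{trunc} and the convergence of $D^-(\rho)$,
\[
\lim_{r\to\infty}\limsup_{L\to\infty}D^-(1_{|y|>r}\rho,1_{|y|\le1}\rho)=0 .
\]
Since $L\|Q\psi\|^2\to0$, inequality \eqref{tail} shows that $\int_{|y|>r}w\rho$ vanishes in the same double limit. Together with $\psi\to u_0$ in $L^2$, this proves the claim.\qed

\vspace{5pt}

\noindent{\bf Proof of Proposition \ref{P3} for $L\to\infty$.}
We write $o(1)Y$ for a symmetric form lying between $-\varepsilon Y$ and $\varepsilon Y$ with $\varepsilon\to0$.

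\emph{Step 1: the gap.} Lemma \ref{L32}, \eqref{X} and \eqref{HS} give $|U-\sigma(u_0)|=o(L^{-1/2})$. By \eqref{form}, there is a number $\lambda'$ such that
\begin{equation}\label{hexp}
h+\lambda'=e^LT_\perp+h_\parallel+L^{-1}\Phi+o(1)Y,\qquad\Phi=L(n_0-\sigma(u_0))+c_1 ,
\end{equation}
where the constant $c_1$ is chosen below. By \eqref{nu}, \eqref{split} and \eqref{Theta}, we have $-C\le\Phi\le C\ln(e+|y|)$. Moreover, $\Phi$ converges pointwise to
\[
\Phi_\infty=n_0(z)\,(\ln|\cdot|^2*\chi_0^2)(y)+\text{a bounded function of }z .
\]
The compression of $\Phi_\infty$ to $\mathscr L\otimes\phi$ is diagonal in the basis $\chi_m\otimes\phi$. Call its entries $\epsilon_m$, and choose $c_1$ so that $\epsilon_0=0$. We have $\la\chi_m,e^{ik\cdot y}\chi_m\ra=\mathrm L_m(|k|^2/2)e^{-|k|^2/2}$, where $\mathrm L_m$ is the Laguerre polynomial. Therefore
\[
\epsilon_m=\frac1{12}\int_0^\infty\big(1-\mathrm L_m(t)\big)e^{-2t}\frac{dt}t=\frac1{12}\sum_{j=1}^m\frac{1-2^{-j}}j .
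\]
Here we used $\mathrm L_{j-1}-\mathrm L_j=\frac tj\sum_{i<j}\mathrm L_i$ and $\int_0^\infty e^{-2t}\mathrm L_i\,dt=2^{-i-1}$.

Suppose that $\|\eta\|=1$ and $\la h\ra_\eta\le C/L$. Then $\|\eta\|_Y\le C$ by \eqref{hY}, so a subsequence converges in $L^2$ to some $\chi\otimes\phi$ with $\chi\in\mathscr L$. By \eqref{hexp} and Fatou's lemma,
\[
\liminf L\la h+\lambda'\ra_\eta\ge\sum_m\epsilon_m|\la\chi_m,\chi\ra|^2 .
\]
On the other hand, $L\la h+\lambda'\ra_{u_0}\to0$. Taking $\eta=\psi$ shows that $L\lambda'\to0$. Taking $\eta\perp u_0$ then proves \eqref{gap}, because $\epsilon_1>0$. Since $\la h\ra_{u_0}=o(1/L)$, we also get $\|u-u_0\|_Y\to0$ for a suitable phase of $u$. Hence
\begin{equation}\label{Mexp}
M=e^LT_\perp+h_\parallel+L^{-1}\big(\Phi+|u_0\ra\la u_0|\big)+o(1)Y .
\end{equation}

\emph{Step 2: the resolvent.} Let $\mathscr H$ be the completion of $L^2(\R^3)$ in the norm $\|(1+T_\perp+h_\parallel)^{-1/2}\cdot\|$, regarded as a real Hilbert space. Recall that $S=\sqrt LP+Q$. By \eqref{SYS} and \eqref{M}, the operators $G=(SMS)^{-1}$ define uniformly bounded forms on $\mathscr H$. We claim that they converge weakly to
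\[
G_\infty=\Big(|\chi_0\ra\la\chi_0|+\sum_{m\ge1}\epsilon_m^{-1}|\chi_m\ra\la\chi_m|\Big)\otimes P+\Pi\otimes(h_\parallel)^{-1}_\perp .
\]
Indeed, for $f\in\mathscr H$, the vectors $v=Gf$ satisfy $\la Sv,YSv\ra\le C$. So they are bounded in $H^1_A$, and each weak limit $v_\infty$ lies in the range of $\Pi$. Test $SMSv=f$ against $v'=\chi_m\otimes\varphi$ with $\varphi\in H^1(\R)$. We have $\la Sv',YSv'\ra\le C$ and $L^{-1/2}S\to P$, so \eqref{Mexp} yields
\[
\la v',h_\parallel v_\infty\ra+\big\la Pv',(\Phi_\infty+|u_0\ra\la u_0|)Pv_\infty\big\ra=\la v',f\ra .
\]
This forces $v_\infty=G_\infty f$.

\emph{Step 3: convergence in trace norm.} By \eqref{HS}, replacing $V^uu$ with $V^{u_0}u_0$ changes $K_U$ by $o(1)$ in trace norm. We have $M^{-1}=SGS$ and
\[
SV^{u_0}u_0=\mathcal B_1V+\mathcal B_2V+Q(V^\circ u_0),
\]
where, with $\overline V(y)=\int V(y,z)n_0(z)dz$,
\[
\mathcal B_1V=\chi_0\otimes Q(V^\parallel\phi),\qquad\mathcal B_2V=\sqrt L\,\big(\overline V-\la\overline V\ra_{\chi_0}\big)\chi_0\otimes\phi .
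\]
By Lemma \ref{L21}, the map $V\mapsto Q(V^\circ u_0)$ from $\V$ to $\mathscr H$ has Hilbert--Schmidt norm $O(L^{-1/2})$, so it can be dropped.

We compute $\mathcal B_i\mathcal B_l^*$ by integrating over the waves $\cos(k\cdot y+\xi z)$ and $\sin(k\cdot y+\xi z)$ against $\mu$. Their images under $\mathcal B_1$ and $\mathcal B_2$ have $\mathscr H$-norms at most
\[
\frac{C1_{|k|<1}}{1+|\xi|}\qquad\text{and}\qquad\frac{C\sqrt L\,|\hat n_0(\xi)|\,|k|}{1+|k|^2},
\]
respectively. Hence $\mathcal B_1\mathcal B_2^*=O(L^{-1/2})$ in trace norm. By dominated convergence, $\mathcal B_1\mathcal B_1^*$ and $\mathcal B_2\mathcal B_2^*$ converge in trace norm. In the limits, $V^\parallel$ and $\sqrt L\,\overline V$ have the spectral measures
\begin{equation}\label{limmeas}
\frac{d\xi}{2\pi}\qquad\text{and}\qquad\frac{dk}{12\pi|k|^2}.
\end{equation}
Let $\mathcal B=\mathcal B_1+\mathcal B_2$. By the Powers--St\o rmer inequality, $(\mathcal B\mathcal B^*)^{1/2}$ converges in Hilbert--Schmidt norm. By Step 2, $2(\mathcal B\mathcal B^*)^{1/2}G(\mathcal B\mathcal B^*)^{1/2}$ then converges in trace norm. This operator has the same nonzero eigenvalues as $2\mathcal B^*G\mathcal B$.

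\emph{Step 4: the limiting spectrum.} The limit is block diagonal with respect to $Q$ and $P$. By \eqref{limmeas}, the first block has the nonzero spectrum of $2\phi(h_\parallel)^{-1}_\perp\phi$ on $L^2(\R,\R)$. This is $K_\parallel$ in the variable $s=z/4$.

The second block has the nonzero spectrum of the Gram matrix of the real and imaginary parts of the functionals $v\mapsto\sqrt{2/\epsilon_m}\,\la\chi_m,v\chi_0\ra$, $m\ge1$, taken with respect to the second measure in \eqref{limmeas}. Since
\[
\la\chi_m,e^{ik\cdot y}\chi_0\ra=(2^mm!)^{-1/2}\,i^m(k_1+ik_2)^me^{-|k|^2/2},
\]
rotation invariance makes this matrix diagonal. Each $m$ contributes twice the entry
\[
\frac1{\epsilon_m}\int_{\R^2}\frac{|k|^{2m}e^{-|k|^2}}{2^mm!}\frac{dk}{12\pi|k|^2}=\frac1{12\,m2^m\epsilon_m}=\kappa_m .
\]
This proves Proposition \ref{P3}.\qed

\section{The Quantum Correction}\label{S4}

We now turn to $\mathbb H$, along a sequence of parameters with $\hbar\to0$. After three lemmas, Subsection \ref{S41} localizes the phonon field and Subsection \ref{S42} completes the proofs of Theorems \ref{T1} and \ref{T2}. Set
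\[
W(x)=\hbar^4|x|^2,\qquad\theta=\hbar^{1/40}.
\]
By \eqref{par}, $\hbar L\le C\theta^{20}$.

The usual IMS formula would confine the electron at a cost proportional to $e^L$. We avoid this by changing the magnetic field slightly.

\begin{Lemma}\label{L41}
We have $\is(\mathbb H+W)\le\is\mathbb H+C\hbar^2$.
\end{Lemma}

\noindent{\bf Proof.}
Let $\varepsilon=\hbar^2$, and let $\vartheta$ be the $L^2$-normalized multiple of $e^{-\varepsilon|x|^2/4}$. Take a normalized $\Psi$ in the form domain. Let $\Psi_a$ be obtained by translating the phonons, and magnetically translating the electron, by $a\in\R^3$. Then $\int\|\vartheta\Psi_a\|^2da=1$ and $\int\la\vartheta\Psi_a,W\vartheta\Psi_a\ra da=3\hbar^2$. If $\beta<1$, then $L=1$, and the IMS formula finishes the proof.

If $\beta=1$, use the factorization $T_\perp=\mathcal D_\beta^*\mathcal D_\beta$ with $\mathcal D_\beta=\partial_{y_1}-i\partial_{y_2}+\frac\beta2(y_1-iy_2)$. It satisfies $\mathcal D_{1+\varepsilon}\vartheta=\vartheta\mathcal D_1$. Let $\mathbb H'$ be $\mathbb H$ with $\beta$ replaced by $1+\varepsilon$. Only $\partial_z$ produces a localization error, so
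\[
\int\la\vartheta\Psi_a,\mathbb H'\vartheta\Psi_a\ra da=\la\Psi,\mathbb H\Psi\ra+\varepsilon/4 .
\]
A dilation by $\sqrt{1+\varepsilon}$ turns $\mathbb H'$ into $\mathbb H$, with $T$ multiplied by $1+\varepsilon$ and the interaction multiplied by $(1+\varepsilon)^{1/4}$. By \eqref{apriori} and the form bound preceding it, this operator is at least $(1-C\varepsilon)\mathbb H-C\varepsilon$. The lemma follows.\qed

\vspace{5pt}

States involving finitely many modes $V_j$ form a core for the form of $\mathbb H+W$. We can thus choose $N$ and a normalized $\Psi$, with modes in $\V_N=\operatorname{span}\{V_1,\dots,V_N\}$, whose energy is at most $\is\mathbb H+C\hbar^2$. All estimates below are independent of $N$.

Represent $\sqrt{\hbar/2}\,(a_j+a_j^*)$ as the $j$th coordinate of $V\in\V_N$. Then
\[
\hbar\N=\tfrac12\big(-\hbar^2\Delta_V+|V|^2-N\hbar\big),
\]
and the interaction is multiplication by $-V(x)$. Let $\lambda_W$, $\F_W$ and $X_W$ be defined like $\lambda$, $\F$ and $X$, with $T+W$ in place of $T$ and with the same $E_*$. Let $\psi_V$ be a measurably chosen ground state of $T+W-V$, which has compact resolvent. The function $f(V)=\|\Psi(\cdot,V)\|$ satisfies $|\nabla f|\le\|\nabla_V\Psi\|$. Therefore
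\begin{equation}\label{BO}
\mathcal Q(f):=\la f,(\hbar\N+\lambda_W)f\ra\le\is\mathbb H+C\hbar^2\le E_*+C\hbar^2 .
\end{equation}

\begin{Lemma}\label{L42}
Let $f\ge0$ be normalized, with $\mathcal Q(f)\le E_*+\hbar$. Then there are random vectors $g$ and $p$ in $\V_N$ such that $g$ is standard Gaussian, $V=p+\sqrt{\hbar/2}\,g$ has density $f^2$, and
\begin{equation}\label{transport}
\Ex X_W(p,\psi_V)\le\hbar+\sqrt{\hbar/2}\ \Ex\la g\ra_{\psi_V}.
\end{equation}
\end{Lemma}

\noindent{\bf Proof.}
Let $\pi_0$ be the centered Gaussian measure with covariance $\hbar/2$. The inequalities of Gross \cite{LG} and Talagrand \cite{Ta} bound the squared quadratic Wasserstein distance between $\pi_0$ and $\pi_1=f^2dV$ by
\[
\frac{\hbar^2}4\int\Big|\nabla\ln\frac{d\pi_1}{d\pi_0}\Big|^2d\pi_1=\int|\hbar\nabla f+Vf|^2dV=2\la f,\hbar\N f\ra .
\]
An optimal coupling therefore satisfies $\Ex[\frac12|p|^2+\lambda_W(V)]\le\mathcal Q(f)$. The expression in brackets equals $E_*+X_W(p,\psi_V)-\sqrt{\hbar/2}\,\la g\ra_{\psi_V}$.\qed

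\vspace{5pt}

Let $R_W=(1+T+W)^{-1}$, $Z_a=Y_a+W$ and $\mathcal A=\{a\in\hbar\mathbb Z^3:|a|\le2\hbar^{-3}\}$. We measure fields by the seminorms
\[
\|V\|_*=\big\|R_W^{3/8}VR_W^{3/8}\big\|,\qquad\|V\|_a=\big\|Z_a^{-1/2}\big(V-(V,U_a)\big)Z_a^{-1/2}\big\| .
\]
By \eqref{form}, $\|V\|_a\le C\sqrt L\,|V|$.

\begin{Lemma}\label{L43}
We have $\Ex\|g\|_*^4\le C\theta^{-2}$ and $\Ex\max_{a\in\mathcal A}\|g\|_a\le C\sqrt{L/\theta}$.
\end{Lemma}

\noindent{\bf Proof.}
Let $O_j$ be self-adjoint operators in the Schatten class of order $2q$, $q\in\mathbb N$, and let $g_j$ be independent standard Gaussians. The noncommutative Khintchine inequality \cite{Bu} states that
\[
\Ex\Tr\Big(\sum_jg_jO_j\Big)^{2q}\le(2q-1)!!\,\Tr\Big(\sum_jO_j^2\Big)^q .
\]
The diamagnetic inequality for heat kernels gives $\Tr R_W^4\le C\Tr(1-\Delta+W)^{-4}\le C\hbar^{-6}$.

For $O_j=R_W^{3/8}V_jR_W^{3/8}$, Lemma \ref{L21} and $R_W^{3/4}\le R^{3/4}$ yield $\sum O_j^2\le CR_W^{3/4}$. Thus $\Ex\|g\|_*^{2q}\le C_q\hbar^{-6}$ for $q\ge6$.

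For $O_j=Z_a^{-1/2}(V_j-(V_j,U_a))Z_a^{-1/2}$, Proposition \ref{P2}(1) yields both $\sum O_j^2\le CL$ and $\sum O_j^2\le CLZ_a^{-1}\le CL^2R_W$. Thus $\Ex\|g\|_a^{2q}\le C_qL^{q+4}\hbar^{-6}$. Since $\#\mathcal A\le C\hbar^{-12}$, we get $\Ex\max_a\|g\|_a^{2q}\le C_qL^q\hbar^{-20}$. Now take $q=800$.\qed

\subsection{Localization of the phonon field}\label{S41}

\begin{Proposition}\label{P4}
For small $\hbar$ there are a closed convex set $\mathcal C\subset\V_N$, a normalized $f\ge0$ supported in $\mathcal C$, and a field $U\in\V_N$ such that
\[
\mathcal Q(f)\le\is\mathbb H+C\hbar\theta^4,\qquad\F_W(U)\le E_*+\theta/L .
\]
Moreover, for each $V\in\mathcal C$ there is $c_V\in\R$ with
\begin{equation}\label{cell}
\pm(V-U-c_V)\le C\theta\big(T+W-U-\lambda(U)+L^{-1}\big).
\end{equation}
\end{Proposition}

\noindent{\bf Proof.}
\emph{Step 1: a first energy bound.} Let $f$ be any function as in Lemma \ref{L42}. By \eqref{apriori}, $|\la g\ra_{\psi_V}|\le C\|g\|_*(1+X_W(p,\psi_V))^{3/4}$. Then \eqref{transport}, H\"older's inequality and Lemma \ref{L43} give $\Ex X_W(p,\psi_V)\le C\sqrt{\hbar/\theta}$. Hence, with probability $1-o(1)$,
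\begin{equation}\label{event}
X_W(p,\psi_V)\le\frac{\sqrt\hbar}\theta\le\min\Big\{1,\frac C{\theta L}\Big\},\qquad\max_{a\in\mathcal A}\|V-p\|_a<\theta^2 .
\end{equation}
On this event, Proposition \ref{P2}(3) provides $a$ with $\la Z_a\ra_{\psi_V}\le C/(\theta L)$.

We may take $a\in\mathcal A$. Indeed, $\psi_V$ has mass at most $4\hbar^2$ outside the ball $|x|\le\hbar^{-3}/2$. The potentials $-n_0$ and $w/L$ in $Y$ are bounded, Lipschitz, and nondecreasing in $|z|$ and $|y|$. If the longitudinal or transverse part of $a$ is longer than $\hbar^{-3}$, replacing it by zero therefore costs at most $C\hbar^2$. Rounding to the lattice costs at most $C\hbar$.

Thus, for a suitable constant $C_1$, the event \eqref{event} implies that $p$ belongs to one of the sets
\[
\mathcal S_a=\big\{p\in\V_N:\ X_W(p,\psi)+\la Z_a\ra_\psi\le C_1/(\theta L)\text{ for some }\psi\big\},\qquad a\in\mathcal A .
\]
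By \eqref{three}, $|p-U_a|^2\le C/(\theta L)$ on $\mathcal S_a$.

\emph{Step 2: covering.} We use the dual Sudakov inequality \cite[Section 3.3]{LeT}. It says that, for any seminorm on a Euclidean space, a set of Euclidean diameter $d$ contains an $r$-net for that seminorm with at most $\exp(C(d\,\Ex\|g\|/r)^2)$ points. Apply it to $\mathcal S_a$ and $\|\cdot\|_a$ with $r=\theta^2$. By Lemma \ref{L43}, all these nets together form a list $(p_i,a_i)_{1\le i\le I}$ with $p_i\in\mathcal S_{a_i}$ and $\ln I\le C\theta^{-6}$.

Put $d_i(V)=\theta^{-2}\|V-p_i\|_{a_i}$ and
\[
\eta_i=\min\{1,(4-d_i)_+\}\quad(1\le i\le I),\qquad\eta_0=\min\big\{1,(\min_id_i-2)_+\big\}.
\]
These functions are $C\sqrt L\theta^{-2}$-Lipschitz, and at every point one of them equals $1$. Let $s=2+\ln(I+1)$ and $\omega_i=\eta_i^s(\sum_l\eta_l^{2s})^{-1/2}$. Then $\sum\omega_i^2=1$, and H\"older's inequality gives
\[
\sum_i|\nabla\omega_i|^2\le CL\theta^{-4}s^2\frac{\sum_i\eta_i^{2s-2}}{\sum_i\eta_i^{2s}}\le CL\theta^{-4}s^2(I+1)^{1/s}\le CL\theta^{-16}.
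\]
Apply the IMS formula to the function in \eqref{BO}. The localization error is at most $C\hbar^2L\theta^{-16}\le C\hbar\theta^4$. So one of the localized functions, normalized and again called $f$, satisfies the stated bound on $\mathcal Q(f)$.

Step 1 applies to this new $f$ and shows that $\min_id_i(V)<2$ with positive probability. Its index is therefore not $0$. Thus $f$ is supported in $\mathcal C=\{d_i\le4\}$ for some $i\ge1$. Write $a=a_i$.

\emph{Step 3: an improved energy bound.} Let $\psi$ be the function associated with $p_i$ in the definition of $\mathcal S_a$. For $V\in\mathcal C$, the minimality of $\psi_V$ implies
\[
X_W(p_i,\psi_V)\le X_W(p_i,\psi)+4\theta^2\big(\la Z_a\ra_{\psi_V}+\la Z_a\ra_\psi\big).
\]
With \eqref{three}, this gives $\la Z_a\ra_{\psi_V}\le C/(\theta L)$ on all of $\mathcal C$. The point $a$ is now deterministic, so $\Ex(g,U_a)=0$. Using \eqref{transport} once more, we find
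\[
\Ex X_W(p,\psi_V)\le\hbar+\frac{C\sqrt\hbar}{\theta L}\,\Ex\|g\|_a\le\frac{C\theta^8}L .
\]
Hence there is an outcome with $V\in\mathcal C$, $X_W(p,\psi_V)\le\theta/L$ and $\|V-p\|_a\le\theta^2$. Let $U$ be this value of $p$. Then $\F_W(U)\le E_*+\theta/L$, and $\|V'-U\|_a\le9\theta^2$ for every $V'\in\mathcal C$. Finally, \eqref{three} gives first $|U-U_a|^2\le C/(\theta L)$ and then
\[
Z_a\le C\theta^{-1}\big(T+W-U-\lambda(U)+L^{-1}\big).
\]
This proves \eqref{cell}.\qed

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S42}

\begin{Proposition}\label{Plow}
If $\hbar\to0$, then along a subsequence there are almost minimizing fields $U$, satisfying the conclusions of Proposition \ref{P3}, such that
\[
E(\alpha,B)\ge E^P(\alpha,B)-\Gamma(K_U)-o(1).
\]
\end{Proposition}

\noindent{\bf Proof.}
Take $f$, $\mathcal C$ and $U$ from Proposition \ref{P4}. Since $\F\le\F_W$, the fields $U$ are almost minimizing. Let $h$, $u$ and $M$ be as in Proposition \ref{P3}, where $Y$ now stands for the appropriate translate.

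We have $0\le\is(h+W)\le\theta/L$. For $V\in\mathcal C$, it follows from \eqref{cell} that $h_V=T+W-V-\lambda_W(V)$ satisfies
\[
\pm(h_V-h-W)\le C\theta(M+W).
\]
Hence $\la h+W\ra_{\psi_V}\le C\theta/L$. By \eqref{M}, $\|\psi_V-u\|_Y^2\le C\theta$ for a suitable phase of $\psi_V$.

Suppose that also $V+t\in\mathcal C$, and write $t'=t-\la t\ra_{\psi_V}$. Then $\pm t'\le C\theta(M+W)$ by \eqref{cell}. Decompose a normalized function as $\psi=s\psi_V+\eta$ with $\eta\perp\psi_V$. Since $|\la u,\eta\ra|^2\le C\theta\|\eta\|^2$, we get
\[
\la h_V-t'\ra_\psi\ge(1-C\theta)\la\eta,M\eta\ra-2|\la t'\psi_V,\eta\ra|\ge-\frac{\|M^{-1/2}t'\psi_V\|^2}{1-C\theta}=:-\tfrac12(t,K^Vt).
\]
The last expression defines an operator $K^V$ on $\V$. By \eqref{HS}, $K^V-K_U=O(\sqrt\theta)$ in trace norm, uniformly in $V\in\mathcal C$. We have shown that
\begin{equation}\label{quad}
\F_W(V+t)\ge\F_W(V)+\big(t,V-\sigma(\psi_V)\big)+\tfrac12\big(t,(1-K^V)t\big)\quad\text{if }V,V+t\in\mathcal C .
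\end{equation}

Fix $\tau\in(0,\frac12)$, and let $\overline K$ be the compression of $K_U$ to $\V_N$. Write $\V_N=\V'\oplus\V''$, where $\V'$ is the spectral subspace of $\overline K$ for eigenvalues above $1-\tau$. Then $\dim\V'\le2\Tr K_U\le C$. We drop the derivatives along $\V'$ from $\mathcal Q(f)$, and work on each slice of $\mathcal C$ parallel to $\V''$.

Let $V$ minimize $\F_W$ on such a slice. A minimizer exists because $\lambda_W$ is Lipschitz on $\V_N$. If $V+t$ lies in the same slice, then for $0<s<1$ the convexity of $\mathcal C$ and the trial function $\psi_V$ give
\[
0\le\F_W(V+st)-\F_W(V)\le s\big(t,V-\sigma(\psi_V)\big)+\tfrac12s^2|t|^2 .
\]
So the linear term in \eqref{quad} is nonnegative. Let $K''$ be the compression of $K^V$ to $\V''$; for small $\hbar$ it is at most $1-\tau/2$. On the whole slice,
\[
\F_W(V+t)\ge E_*+\tfrac12\big(t,(1-K'')t\big).
\]
The harmonic oscillator $-\frac{\hbar^2}2\Delta_t+\frac12(t,(1-K'')t)$ has ground state energy $\frac\hbar2\dim\V''-\hbar\Gamma(K'')$. Uniformly over the slices, $\Gamma(K'')=\Gamma(\overline K|_{\V''})+o(1)$. Integrating over the slices, we obtain
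\[
\mathcal Q(f)\ge E_*-\hbar\big(\tfrac12\dim\V'+\Gamma(\overline K|_{\V''})+o(1)\big)\ge E_*-\hbar\big(\Gamma(\overline K)+C\sqrt\tau+o(1)\big).
\]
By the min-max principle, $\Gamma(\overline K)\le\Gamma(K_U)$. Since $\tau$ is arbitrary and $\mathcal Q(f)\le\is\mathbb H+o(\hbar)$, the proposition follows.\qed

\vspace{5pt}

\noindent{\bf Proof of Theorem \ref{T1}.}
The first inequality is \eqref{easy}. Suppose that $E^P-E\to\infty$ along a sequence with $\alpha\ge\alpha_0$. By \eqref{apriori}, $E^P-E\le C/\hbar$, so $\hbar\to0$. Proposition \ref{Plow} then gives $E^P-E\le\frac12\Tr K_U+o(1)\le C$ along a subsequence, a contradiction.\qed

\vspace{5pt}

\noindent{\bf Proof of Theorem \ref{T2}.}
In both regimes $\hbar\to0$, and it suffices to argue along subsequences. Propositions \ref{Plow} and \ref{P3} give $E\ge E^P-\Gamma(K_{u_*})-o(1)$ for some minimizer $u_*$ in case (1). They give $E\ge E^P-\Gamma_\infty-o(1)$ in case (2).

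For the upper bound, let $u$ be any minimizer of $\E$, kept fixed in case (1). Apply Proposition \ref{P3} to $U=\sigma(u)$. Fix $d\in\mathbb N$, and let $\V_d'$ be spanned by eigenvectors of $K_U$ for its $d$ largest eigenvalues $k_1,\dots,k_d$. For $t\in\V_d'$, put
\[
\eta_t=M^{-1}t^uu\perp u,\qquad\psi_t=(1+\|\eta_t\|^2)^{-1/2}(u+\eta_t).
\]
We have $\la\eta_t,M\eta_t\ra=\frac12(t,K_Ut)$ and $\|\eta_t\|^2\le CL|t|^2$. Thus $\|\nabla_t\psi_t\|^2\le C_dL$. For $L|t|^2\le1$, \eqref{form} gives
\[
X(U+t,\psi_t)=\tfrac12\big(t,(1-K_U)t\big)+O(\sqrt L\,|t|^3).
\]
In particular, $k_j\le1$.

Let $f_0\in C_c^\infty(\R^d)$ be real and normalized. Consider the trial state $\hbar^{-d/4}f_0(t/\sqrt\hbar)\psi_t$, where $t$ is the component of $V-U$ in $\V_d'$. In the remaining modes, take the coherent state centered at the corresponding component of $U$. The energy of this state is
\[
E_*+\frac\hbar2\Big[\int_{\R^d}\Big(|\nabla f_0|^2+\sum_j(1-k_j)s_j^2f_0^2\Big)ds-d\Big]+O\big(\hbar^2L+\hbar^{3/2}L^{1/2}\big).
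\]
The error is $o(\hbar)$, since $\hbar L\to0$. Pass to the limit, optimize over $f_0$, and let $d\to\infty$. This yields $\limsup(E-E^P)\le-\Gamma(K_u)$ for every minimizer $u$ in case (1), and $\limsup(E-E^P)\le-\Gamma_\infty$ in case (2). Comparison with the lower bound also shows that the maximum in case (1) is attained at $u_*$.\qed

\section{Asymptotic Expansion of $E(\alpha,B)$ as $B/\alpha^2\to\infty$}\label{S5}

In view of Theorem \ref{T1}, it remains to expand the Pekar energy. We prove the following refinement of \eqref{E*}.

\begin{Proposition}\label{P5}
As $L\to\infty$, we have $E_*=-\frac1{48}+\frac{c_0}{24L}+O(L^{-2})$.
\end{Proposition}

\noindent{\bf Proof.}
Define
\[
\mathcal I(s)=\int_0^\infty\frac{e^{-t}dt}{t+s},\qquad J_*(n)=\frac1{2\pi}\int_\R(\gamma+\ln\xi^2)|\hat n(\xi)|^2d\xi .
\]
Then $\mathcal I(s)=-\ln s-\gamma+O(\sqrt s)$ uniformly for $s>0$. We have $\hat n_0(\xi)=2\pi\xi/\sinh(2\pi\xi)$. Expanding $\sinh^{-2}t=4\sum_{j\ge1}je^{-2jt}$ gives
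\[
\int_0^\infty\frac{t^s\,dt}{\sinh^2t}=2^{1-s}\zeta(s)\int_0^\infty t^se^{-t}dt .
\]
Differentiating at $s=2$, we find $J_*(n_0)=c_0/12$. Hence
\[
D(\rho_0)=\frac1{2\pi}\int_\R\mathcal I(e^{-L}\xi^2)\hat n_0^2\,d\xi=\frac{L-c_0}{12}+O(e^{-L/2}),
\]
and $E_*\le\E(u_0)$ proves the upper bound.

For the lower bound, let $\psi$ be a minimizer with $m(0)=0$. The Fourier multiplier of $\Lambda$ is at most
\[
\frac{4\pi e^{-L|k|^2}}{|k|^2+e^{-L}\xi^2}+\frac{4\pi(1-e^{-L|k|^2})}{|k|^2}.
\]
Write the kernel of the first term as in \eqref{split}, and use $\cos k\cdot y\le1$ and $j_k\ge0$. Its contribution to $D(\rho)$ is then at most
\[
\frac1{2\pi}\int_\R\mathcal I(Le^{-L}\xi^2)|\hat n|^2d\xi=(L-\ln L)\|n\|_2^2-J_*(n)+O(\sqrt Le^{-L/2}).
\]
The second multiplier is bounded by $4\pi L$. Its kernel is local in $z$ and is a positive mixture of Gaussians in $y$. Since $\|\psi-\Pi\psi\|_2\le Ce^{-L/2}$, interpolation gives $\|\psi-\Pi\psi\|_4\le Ce^{-L/8}$. So we may replace $\psi$ by $\Pi\psi$ at a cost $O(Le^{-L/8})$. Applying Lemma \ref{L31} for each $z$, we bound the resulting contribution by
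\[
\|n\|_2^2\int_0^\infty(1-e^{-Lt})e^{-t}\frac{dt}t=\|n\|_2^2\ln(1+L).
\]
Altogether, $D(\rho)\le L\|n\|_2^2-J_*(n)+C/L$.

Let $s=\la h_\parallel\ra_\psi^{1/2}\le C$. The decomposition $\psi=P\psi+Q\psi$ shows that $\|n-n_0\|_1+\|n-n_0\|_2\le Cs$. Since $n$ is bounded in $H^1$, it follows that $|J_*(n)-J_*(n_0)|\le Cs$. By Lemma \ref{L22},
\[
E_*\ge-\frac1{48}+cs^2+\frac{J_*(n_0)-Cs}{2L}-\frac C{L^2}\ge-\frac1{48}+\frac{c_0}{24L}-\frac C{L^2}.
\]
This is the matching lower bound.\qed

\vspace{5pt}

\noindent{\bf Proof of Theorem \ref{T3}.}
By Proposition \ref{P5} and Theorem \ref{T1}, both $E^P(\alpha,B)$ and $E(\alpha,B)$ equal
\[
B-\frac{\alpha^2}{48}\big(L^2-2c_0L+O(1)\big).
\]
The relation $L+2\ln L=\ell$ gives
\[
L=\ell-2\ln\ell+\frac{4\ln\ell}\ell+O\Big(\frac{(\ln\ell)^2}{\ell^2}\Big).
\]
Substituting this expression proves the theorem.\qed

\end{document}
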